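\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\bT}{{\bf T}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Von Neumann inequalities for commuting matrices]
{Von Neumann inequalities for commuting contractive matrices: the optimal exponent}
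\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K(d,n)$ be the least constant such that
$$
\|p(T_1,\ldots,T_d)\|\leq K(d,n)\,\|p\|_{\DD^d}
$$
for all commuting contractive $n\times n$ matrices $T_1,\ldots,T_d$ and all polynomials $p$. We prove that
$$
K(d,n)\leq n^{\lceil\log_2 d\rceil-1},\qquad d\geq 2,
$$
and that the exponent has the right order: the least $\kappa$ such that $K(d,n)\leq n^\kappa$ for every $n$ lies between $\frac18\log_2d-1$ and $\log_2 d$. In particular, no fixed power of $n$ works for all $d$.

The upper bound comes from a general fact about non-self-adjoint spaces of matrices: the product map on the spatial tensor product of $s$ mutually commuting subspaces of $M_n$ has norm at most $n^{\lceil\log_2 s\rceil}$. It has consequences for dilations up to similarity, Pick interpolation on the polydisc, and commuting row contractions. We also obtain the bound $K(d,n)\leq n^{45\log_2n}$, which holds for every $d$.
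\end{abstract}

\maketitle

\section*{Introduction}

The inequality
$$
\|p(T_1,\ldots,T_d)\|\leq \|p\|_{\DD^d}:=\sup_{z\in\DD^d}|p(z)|
$$
for commuting contractions $T_1,\ldots,T_d$ and polynomials $p$ was proved by von Neumann \cite{vN} for $d=1$ and by And\^o \cite{An} for $d=2$. Varopoulos \cite{Va} and Crabb and Davie \cite{CD} showed that it fails in more variables, already for matrices. It is therefore natural to ask how large the failure can be for matrices of a given size. For $d,n\in\NN:=\{1,2,\ldots\}$, we set
$$
K(d,n):=\sup\|p(T_1,\ldots,T_d)\|,
$$
where the supremum is over all commuting contractions $T_1,\ldots,T_d$ on $\CC^n$ and all polynomials with $\|p\|_{\DD^d}\leq1$.

For small matrices the answer is known. One has $K(d,2)=1$ by a result of Drury \cite{Dr}, and $K(d,3)=1$ by a result of Knese \cite{Kn} that rests on the work of Kosi\'nski \cite{Ko}. Holbrook \cite{Ho} showed that $K(3,4)>1$.

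Most quantitative work measures the failure by the degree of $p$. For homogeneous polynomials of a fixed degree $k$, Dixon \cite{Di} and Galicer, Muro and Sevilla-Peris \cite{GMS} obtained lower bounds which grow like powers of $d$. The size of their matrices is itself a power of $d$, with exponent proportional to $k$, so these examples give only a bounded power of $n$. For fixed $d$, Hartz \cite{Ha} proved upper bounds which grow like a power of the logarithm of the degree.

The dependence on the size was studied by Hartz, Richter and Shalit \cite{HRS}. They proved that commuting row contractions of $n\times n$ matrices satisfy von Neumann's inequality on the Euclidean ball, up to a constant depending only on $n$. On the polydisc, an induction which removes one eigenvalue at a time, as in their paper, gives $K(d,n)\leq(2d+1)^{n-1}$. Separating the variables one at a time gives $K(d,n)\leq n^{d-1}$. We do not know of published bounds, valid for all $d$ and $n$, which are substantially better than these.

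The main goal of this paper is to find which power of $n$ is needed in $d$ variables. Define
$$
\kappa(d):=\inf\{\kappa\geq0:\ K(d,n)\leq n^\kappa\text{ for all } n\in\NN\}.
$$
The results above leave room for any rate of growth of $\kappa(d)$ between bounded and linear. We show that the true rate is logarithmic.

In Section 1, we consider subspaces $\cE_1,\ldots,\cE_s$ of $M_n$ such that the elements of any two different subspaces commute. If these are $C^*$-algebras, then multiplication is a $*$-homomorphism, and hence a contraction, on their spatial tensor product. Without any self-adjointness, we prove (Theorem \ref{product}) that
$$
\Big\|\sum_\alpha a_{1,\alpha}\cdots a_{s,\alpha}\Big\|\leq n^{\lceil\log_2s\rceil}
\Big\|\sum_\alpha a_{1,\alpha}\otimes\cdots\otimes a_{s,\alpha}\Big\|,\qquad a_{l,\alpha}\in\cE_l.
$$
Separating two commuting factors costs at most $n$. If one simply repeats this step, the dimension is squared each time and the exponent becomes linear in $s$. We avoid this by arranging $M$ copies of the tensor around a cycle of $M$ copies of $\CC^n$ and taking $M$-th roots, so that each halving of $s$ costs only one factor $n$. The computation on the cycle is the transfer matrix method of statistical mechanics, and its repeated use resembles the chessboard estimates of \cite{FILS}, although no positivity is available here.

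In Section 2, we combine this with And\^o's theorem to obtain
$$
K(d,n)\leq n^{\lceil\log_2d\rceil-1},\qquad d\geq2,
$$
with no restriction on the degree of the polynomial or on the spectra of the matrices (Theorem \ref{upper}). A lower bound is obtained by evaluating a determinant at commuting operators on an exterior algebra. Together they give (Theorem \ref{exponent})
$$
\tfrac18\log_2d-1\leq\kappa(d)\leq\log_2d.
$$
They also show that $\log K(d,n)$ has the exact order $\log n\,\log\log n$ whenever $d$ lies between $(\log_2 n)^{1+\epsilon}$ and $(\log_2 n)^{1/\epsilon}$. We then give applications to dilations, to interpolation, and to row contractions.

In Section 3, we remove the dependence on $d$ and prove (Theorem \ref{uniform}) that
$$
n^{(\frac14-o(1))\log_2\log_2n}\leq\sup_{d\in\NN}K(d,n)\leq n^{45\log_2n}.
$$
We do not close the gap between these two bounds. We also stress that $\kappa(d)$ is the best exponent valid for all sizes simultaneously. The behaviour of $K(d,n)$ for one fixed $d\geq3$ as $n\to\infty$, and in particular its boundedness, is a different question going back to \cite{Di}, and it is not decided here.

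Throughout, $B(\cH)$ is the algebra of bounded operators on a Hilbert space $\cH$, and $M_n:=B(\CC^n)$. We write $\bT:=(T_1,\ldots,T_d)$ for a commuting tuple and $\|z\|_\infty:=\max_\mu|z_\mu|$ for $z\in\CC^d$. Tensor products of spaces of operators always carry the spatial norm. We refer to \cite{Pa} for the basic theory of completely bounded maps.

\section{Products of commuting maps into matrix algebras}

In this section, we compare the product of commuting matrices with their tensor product. We begin with a lemma in which no commutativity is assumed. We write $\ZZ_M:=\ZZ/M\ZZ$.

\begin{lemma}\label{cycle}
Let $\cH$ be a Hilbert space of dimension $n$, and let $b_1,\ldots,b_N,c_1,\ldots,c_N\in B(\cH)$. For $M\in\NN$, define the operator
$$
\Pi_M:=\sum_{\alpha}\ \bigotimes_{i\in\ZZ_M}b_{\alpha_i}c_{\alpha_{i-1}}\in B(\cH^{\otimes M}),
$$
where the sum is over all maps $\alpha:\ZZ_M\to\{1,\ldots,N\}$. Then
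$$
\Big\|\sum_{\beta=1}^Nb_\beta c_\beta\Big\|\leq n\,\limsup_{M\to\infty}\|\Pi_M\|^{1/M}.
$$
\end{lemma}

\begin{proof}
Fix unit vectors $\xi,\eta\in\cH$, and let $G$ be the $N\times N$ matrix with entries
$$
G_{\beta\gamma}:=\langle b_\beta c_\gamma\xi,\eta\rangle=\langle c_\gamma\xi,b_\beta^*\eta\rangle.
$$
The second expression shows that $G$ has rank at most $n$. Hence $G$ has at most $n$ nonzero eigenvalues, counted with algebraic multiplicity. If $\rho(G)$ denotes its spectral radius, then
\begin{equation}\label{trace1}
\Big|\Big\langle\sum_\beta b_\beta c_\beta\xi,\eta\Big\rangle\Big|=|\tr G|\leq n\rho(G).
\end{equation}
On the other hand,
\begin{equation}\label{traceM}
\tr G^M=\sum_\alpha\prod_{i\in\ZZ_M}G_{\alpha_i\alpha_{i-1}}
=\langle\Pi_M\xi^{\otimes M},\eta^{\otimes M}\rangle.
\end{equation}
The power series $\sum_{M\geq1}(\tr G^M)z^M$ represents the rational function $\sum_\lambda\lambda z/(1-\lambda z)$, where $\lambda$ runs over the eigenvalues of $G$ with multiplicity. This function has a pole at $1/\lambda$ for every nonzero eigenvalue $\lambda$. Therefore
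$$
\rho(G)=\limsup_{M\to\infty}|\tr G^M|^{1/M}\leq\limsup_{M\to\infty}\|\Pi_M\|^{1/M},
$$
where we used \eqref{traceM}. It remains to apply \eqref{trace1} and take the supremum over $\xi$ and $\eta$.
\end{proof}

We say that linear subspaces $\cE_1,\ldots,\cE_s\subset B(\cH)$ \emph{commute mutually} if $xy=yx$ whenever $x\in\cE_l$, $y\in\cE_{l'}$ and $l\neq l'$. Two elements of the same subspace are not required to commute. The \emph{product map} is the linear map
$$
m:\cE_1\otimes\cdots\otimes\cE_s\to B(\cH),\qquad m(a_1\otimes\cdots\otimes a_s):=a_1\cdots a_s.
$$
The following theorem is the source of all our upper bounds.

\begin{theorem}\label{product}
Let $\dim\cH=n$, and let $\cE_1,\ldots,\cE_s\subset B(\cH)$ be mutually commuting subspaces. Then
$$
\|m(Z)\|\leq n^{\lceil\log_2s\rceil}\|Z\|_{B(\cH^{\otimes s})},\qquad Z\in\cE_1\otimes\cdots\otimes\cE_s.
$$
\end{theorem}

\begin{proof}
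By adding copies of $\CC I$ to the list, we may assume that $s=2^r$. We use induction on $r$, proving the statement for all finite dimensional Hilbert spaces at once. For $r=0$ we have $m(Z)=Z$.

Let $r\geq1$ and $t:=2^{r-1}$. Write
$$
Z=\sum_{\beta=1}^Na_{1,\beta}\otimes\cdots\otimes a_{2t,\beta},\qquad a_{l,\beta}\in\cE_l,
$$
and set $b_\beta:=a_{1,\beta}\cdots a_{t,\beta}$ and $c_\beta:=a_{t+1,\beta}\cdots a_{2t,\beta}$. Then $m(Z)=\sum_\beta b_\beta c_\beta$. Let $\Pi_M$ be the operator associated with these elements in Lemma \ref{cycle}.

Fix $M\geq2$ and put $\cK:=\cH^{\otimes M}$, with the factors indexed by $\ZZ_M$. For $l\in\{1,\ldots,t\}$, define
$$
\cE_l':=\operatorname{span}\Big\{\bigotimes_{i\in\ZZ_M}x_iy_i:\ x_i\in\cE_l,\ y_i\in\cE_{t+l}\Big\}\subset B(\cK).
$$
The subspaces $\cE_1',\ldots,\cE_t'$ commute mutually. Let $m'$ be their product map, and consider
$$
Z':=\sum_{\alpha:\ZZ_M\to\{1,\ldots,N\}}\ \bigotimes_{l=1}^t\Big(\bigotimes_{i\in\ZZ_M}a_{l,\alpha_i}\,a_{t+l,\alpha_{i-1}}\Big)
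\in\cE_1'\otimes\cdots\otimes\cE_t'.
$$
By mutual commutativity, $\prod_{l=1}^ta_{l,\alpha_i}a_{t+l,\alpha_{i-1}}=b_{\alpha_i}c_{\alpha_{i-1}}$ for each $i$. Consequently,
\begin{equation}\label{image}
m'(Z')=\Pi_M.
\end{equation}

We now estimate the norm of $Z'$. The space $\cK^{\otimes t}$ is the tensor product of $tM$ copies of $\cH$, indexed by the pairs $(l,i)\in\{1,\ldots,t\}\times\ZZ_M$. For $i\in\ZZ_M$, let $Z_i$ be the operator which acts as $Z$ on the factors
$$
(1,i),\ldots,(t,i),\ (1,i+1),\ldots,(t,i+1),
$$
taken in this order, and as the identity on the other factors. These $2t$ factors are distinct because $M\geq2$. Hence $\|Z_i\|=\|Z\|$.

Expand the product $Z_0Z_1\cdots Z_{M-1}$, using the summation index $\alpha_i$ in $Z_i$. Only $Z_i$ and $Z_{i-1}$ act on the factor $(l,i)$. They contribute $a_{l,\alpha_i}$ and $a_{t+l,\alpha_{i-1}}$, respectively, and these two operators commute. Therefore $Z'=Z_0Z_1\cdots Z_{M-1}$, and
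\begin{equation}\label{normZ}
\|Z'\|\leq\|Z\|^M.
\end{equation}

Since $\dim\cK=n^M$ and $t=2^{r-1}$, the induction hypothesis together with \eqref{image} and \eqref{normZ} gives
$$
\|\Pi_M\|\leq(n^M)^{r-1}\|Z'\|\leq\big(n^{r-1}\|Z\|\big)^M.
$$
Lemma \ref{cycle} now yields $\|m(Z)\|\leq n\cdot n^{r-1}\|Z\|$, which completes the induction.
\end{proof}

We shall use two standard facts (see \cite[Chapters 3 and 12]{Pa}). First, the completely bounded norm of a tensor product of maps, taken on the spatial tensor product, is at most the product of their completely bounded norms. Second, the completely bounded norm of a linear functional equals its norm.

\begin{corollary}\label{maps}
Let $\cX_1,\ldots,\cX_s$ be operator spaces, and let $u_l:\cX_l\to M_n$ be completely bounded maps with mutually commuting ranges. Then the map
$$
u:\cX_1\otimes\cdots\otimes\cX_s\to M_n,\qquad u(x_1\otimes\cdots\otimes x_s):=u_1(x_1)\cdots u_s(x_s),
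$$
satisfies
$$
\|u\|\leq n^{\lceil\log_2s\rceil}\prod_{l=1}^s\|u_l\|_{cb}\qquad\text{and}\qquad\|u\|_{cb}\leq n\|u\|.
$$
\end{corollary}

\begin{proof}
We have $u=m\circ(u_1\otimes\cdots\otimes u_s)$, so the first inequality follows from Theorem \ref{product}.

The second one holds for any map into $M_n$. Each of the $n^2$ entries of $u$ is a functional with completely bounded norm at most $\|u\|$. Hence an ampliation of $u$ sends an element of norm one to an $n\times n$ block matrix whose blocks have norm at most $\|u\|$. Such a matrix has norm at most $n\|u\|$.
\end{proof}

\section{The optimal exponent on the polydisc}

In this section, we prove the upper bound for $K(d,n)$, show that its exponent is optimal up to a constant factor, and derive some consequences. Note that $K(d,n)$ is nondecreasing in both arguments, as one sees by adding zero matrices or zero direct summands.

And\^o's theorem \cite{An} states that two commuting contractions have commuting unitary dilations. It follows that $q\mapsto q(T_1,T_2)$ is completely contractive on the space of polynomials, regarded as a subspace of $C(\TT^2)$.

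\begin{theorem}\label{upper}
Let $d\geq2$, and let $T_1,\ldots,T_d$ be commuting contractive $n\times n$ matrices. Then
$$
\|p(T_1,\ldots,T_d)\|\leq n^{\lceil\log_2d\rceil-1}\|p\|_{\DD^d}
$$
for every polynomial $p\in\CC[z_1,\ldots,z_d]$.
\end{theorem}

\begin{proof}
Set $s:=\lceil d/2\rceil$. If $d$ is odd, put $T_{2s}:=0$. For $l\in\{1,\ldots,s\}$, let $\cX_l\subset C(\TT^2)$ be the space of polynomials in $z_{2l-1}$ and $z_{2l}$, and define $u_l(q):=q(T_{2l-1},T_{2l})$. These maps are completely contractive and their ranges commute mutually.

The space $\cX_1\otimes\cdots\otimes\cX_s$ consists of the polynomials in $2s$ variables with the supremum norm on $\TT^{2s}$, and the map $u$ of Corollary \ref{maps} is evaluation at $(T_1,\ldots,T_{2s})$. Since $\lceil\log_2s\rceil=\lceil\log_2d\rceil-1$, the result follows from that corollary.
\end{proof}

For the lower bound we use the determinant. That the $k\times k$ determinant can be encoded by commuting matrices of size exponential in $k$ is known in algebraic complexity theory (see \cite{BT}). What matters here is that the matrices can be taken contractive while the determinant stays large.

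\begin{proposition}\label{det}
For all $k,m\in\NN$,
$$
K(mk^2,4^{mk})\geq\left(\frac{k!}{k^{k/2}}\right)^m\geq\left(\frac{\sqrt k}{e}\right)^{mk}.
$$
\end{proposition}

\begin{proof}
Let $e_1,\ldots,e_k,f_1,\ldots,f_k$ be an orthonormal basis of $\CC^{2k}$. Let $\cH$ be the exterior algebra of $\CC^{2k}$, with the inner product for which the ordered wedge products of basis vectors are orthonormal. Then $\dim\cH=4^k$. Define
$$
T_{ij}\,\omega:=e_i\wedge f_j\wedge\omega,\qquad \omega\in\cH,\quad i,j\in\{1,\ldots,k\}.
$$
Exterior multiplication by a basis vector is a partial isometry, so each $T_{ij}$ is a contraction. Elements of even degree are central in the exterior algebra, so the $T_{ij}$ commute.

Let $p(z):=\det[z_{ij}]$. For every permutation $\sigma$ of $\{1,\ldots,k\}$, we have
$$
T_{1\sigma(1)}\cdots T_{k\sigma(k)}1=\operatorname{sgn}(\sigma)\,e_1\wedge f_1\wedge\cdots\wedge e_k\wedge f_k.
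$$
This sign cancels the one in the expansion of the determinant, and therefore $\|p(\bT)1\|=k!$. By Hadamard's inequality, $\|p\|_{\DD^{k^2}}\leq k^{k/2}$. This proves the first inequality for $m=1$.

For general $m$, we place a copy of $\bT$ on each factor of $\cH^{\otimes m}$ and use the product of $m$ determinants in disjoint sets of variables. The second inequality follows from $k!\geq(k/e)^k$.
\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{exponent}
For every $d\geq2$,
$$
\tfrac18\log_2d-1\leq\kappa(d)\leq\lceil\log_2d\rceil-1.
$$
Moreover, if $0<\epsilon\leq\frac12$ and $n$ is large enough in terms of $\epsilon$, then
$$
n^{\frac{\epsilon}{9}\log_2\log_2n}\leq K(d,n)\leq n^{\frac1\epsilon\log_2\log_2n}
$$
for all $d$ with $(\log_2n)^{1+\epsilon}\leq d\leq(\log_2n)^{1/\epsilon}$.
\end{theorem}

\begin{proof}
Both upper bounds follow from Theorem \ref{upper}.

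For the first lower bound, take $k:=\lfloor\sqrt d\rfloor\geq\sqrt d/2$. Proposition \ref{det} gives $K(d,4^k)\geq(\sqrt k/e)^k$. Hence
$$
\kappa(d)\geq\frac{k\log_2(\sqrt k/e)}{2k}\geq\frac18\log_2d-\frac14-\frac12\log_2e\geq\frac18\log_2d-1.
$$

For the second one, put $\ell:=\log_2n$, $k:=\lfloor\ell^\epsilon\rfloor$ and $m:=\lfloor\ell/(2k)\rfloor$. For large $n$ we have $\ell\geq2k$, so that $\ell/4\leq mk\leq\ell/2$. Consequently, $4^{mk}\leq n$ and $mk^2\leq\ell^{1+\epsilon}\leq d$. For large $n$, Proposition \ref{det} gives
$$
\log_2K(d,n)\geq\frac\ell4\Big(\frac12\log_2k-\log_2e\Big)\geq\frac\epsilon9\,\ell\log_2\ell. \qedhere
$$
\end{proof}

\begin{remark}
The exponent in Theorem \ref{product} is also optimal up to a constant factor. Indeed, if that theorem held for a given $s$ with $n^\gamma$ in place of $n^{\lceil\log_2s\rceil}$, then the proof of Theorem \ref{upper} would give $\gamma\geq\kappa(2s)\geq\frac18\log_2(2s)-1$.
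\end{remark}

We turn to applications. Recall that $\bT$ has a \emph{unitary dilation} if there are commuting unitaries $U_1,\ldots,U_d$ on a larger Hilbert space such that $p(\bT)$ is the compression of $p(U_1,\ldots,U_d)$ for every polynomial $p$.

\begin{corollary}\label{similar}
Let $d\geq2$, and let $\bT$ be a $d$-tuple of commuting contractive $n\times n$ matrices. There is an invertible matrix $S$ with
$$
\|S\|\,\|S^{-1}\|\leq n^{\lceil\log_2d\rceil}
$$
such that $(S^{-1}T_1S,\ldots,S^{-1}T_dS)$ has a unitary dilation. The exponent cannot be replaced by any number smaller than $\frac18\log_2d-1$.
\end{corollary}

\begin{proof}
By Theorem \ref{upper} and the second inequality in Corollary \ref{maps}, the homomorphism $\pi(p):=p(\bT)$ of the polydisc algebra satisfies $\|\pi\|_{cb}\leq n^{\lceil\log_2d\rceil}$. Paulsen's similarity theorem \cite[Theorem 9.1]{Pa} provides an invertible $S$ with $\|S\|\|S^{-1}\|=\|\pi\|_{cb}$ such that $S^{-1}\pi(\cdot)S$ is completely contractive. By Arveson's dilation theorem \cite[Chapter 7]{Pa}, a unital completely contractive homomorphism of the polydisc algebra is a compression of a $*$-representation of $C(\TT^d)$. This is the required dilation.

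Conversely, any $S$ which produces a unitary dilation satisfies $\|p(\bT)\|\leq\|S\|\|S^{-1}\|\,\|p\|_{\DD^d}$. The last assertion therefore follows from Theorem \ref{exponent}.
\end{proof}

Let $\lambda_1,\ldots,\lambda_n\in\DD^d$ be distinct points, with $\lambda_i=(\lambda_{i,1},\ldots,\lambda_{i,d})$, and let $w_1,\ldots,w_n\in\CC$. Denote by $N_\infty$ the infimum of $\|f\|_{\DD^d}$ over the holomorphic functions with $f(\lambda_i)=w_i$ for all $i$. Denote by $N_A$ the infimum of those $C>0$ for which there are positive semidefinite matrices $\Gamma_1,\ldots,\Gamma_d$ with
\begin{equation}\label{agler}
C^2-w_i\overline{w_j}=\sum_{\mu=1}^d\big(1-\lambda_{i,\mu}\overline{\lambda_{j,\mu}}\big)\Gamma_\mu(i,j),\qquad i,j\in\{1,\ldots,n\}.
\end{equation}
Agler proved that $N_\infty\leq N_A$, with equality when $d\leq2$ (see \cite[Chapter 11]{AM}). The number $N_A$ is the value of a semidefinite program, and the next result bounds its error in higher dimensions. The separation argument in the proof is Agler's.

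\begin{corollary}
If $d\geq2$, then $N_\infty\leq N_A\leq n^{\lceil\log_2d\rceil-1}N_\infty$.
\end{corollary}

\begin{proof}
Let $f$ be a bounded holomorphic interpolant, and let $C>K(d,n)\|f\|_{\DD^d}$. It suffices to show that \eqref{agler} can be solved.

The right-hand sides of \eqref{agler} form a convex cone of Hermitian matrices. This cone is closed, because the diagonal of the sum controls the diagonals of all the $\Gamma_\mu$. If \eqref{agler} has no solution, then there is a Hermitian matrix $P$ such that
$$
\big[(1-\lambda_{i,\mu}\overline{\lambda_{j,\mu}})P_{ij}\big]\geq0\quad\text{for all }\mu,
\qquad\text{and}\qquad\sum_{i,j}(C^2-w_i\overline{w_j})P_{ij}<0.
$$
Taking the Schur product with the positive matrix $[(1-\lambda_{i,1}\overline{\lambda_{j,1}})^{-1}]$ shows that $P\geq0$. After adding a small multiple of the identity, we may assume that $P$ is invertible.

Choose a basis $v_1,\ldots,v_n$ of $\CC^n$ with $\langle v_i,v_j\rangle=P_{ij}$, and define $T_\mu v_i:=\lambda_{i,\mu}v_i$. The first condition on $P$ says that the commuting matrices $T_\mu$ are contractions. The second says that $\|f(\bT)v\|>C\|v\|$ for $v:=\sum_iv_i$. However, $f$ is a pointwise limit of polynomials bounded by $\|f\|_{\DD^d}$, so $\|f(\bT)\|\leq K(d,n)\|f\|_{\DD^d}<C$. This is a contradiction.
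\end{proof}

\begin{remark}
In the proof of Theorem \ref{upper}, And\^o's theorem may be replaced by any completely contractive model for the separate groups of variables. Here are two examples.

(i) Let $\bT_1,\ldots,\bT_s$ be row contractions of $n\times n$ matrices such that the entries of $\bT_l$ commute with those of $\bT_{l'}$ for $l\neq l'$. By Popescu's noncommutative von Neumann inequality \cite{Po1,Po2}, the map $q({\bf S}_l)\mapsto q(\bT_l)$ is completely contractive. Here $q$ is a noncommutative polynomial and ${\bf S}_l$ is the row of left creation operators on a full Fock space. Letting ${\bf S}_l$ act on the $l$-th factor of a tensor product of $s$ Fock spaces, Corollary \ref{maps} gives
$$
\|p(\bT_1,\ldots,\bT_s)\|\leq n^{\lceil\log_2s\rceil}\|p({\bf S}_1,\ldots,{\bf S}_s)\|.
$$

(ii) Let $d=2s$, and suppose that $T_1,T_3,\ldots,T_{2s-1}$ have no eigenvalues of modulus one. Let $B_l$ be the compression of the unilateral shift to the model space associated with the minimal polynomial of $T_{2l-1}$. According to \cite[Theorem 3.3]{Po3}, there is a matrix-valued inner function $\varphi_l$ such that
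$$
q(B_l\otimes I,\varphi_l(B_l))\mapsto q(T_{2l-1},T_{2l})
$$
is completely contractive. Hence $\|p\|_{\DD^d}$ can be replaced in Theorem \ref{upper} by the norm of $p$ evaluated at these $s$ pairs of matrices, each pair acting on its own tensor factor.
\end{remark}

\section{An inequality which is independent of the number of variables}

In this section, we bound $K(d,n)$ in terms of $n$ alone. We first treat homogeneous polynomials, by applying Theorem \ref{product} to many copies of the same tuple. We then show that the general case reduces to that of matrices whose norms stay away from $1$. Throughout the section, $n\geq2$ and $\ell:=\log_2n$.

The proof of the next lemma uses an operator-valued measure as an unbiased estimator of the matrices and averages over many copies. This device is familiar from quantum state tomography (see, e.g., \cite{HKP}).

\begin{lemma}\label{homogeneous}
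Let $\bT$ be a $d$-tuple of commuting contractive $n\times n$ matrices, and let $p$ be a homogeneous polynomial of degree $k\geq1$. Then
$$
\|p(\bT)\|\leq16\,n^{5+6\ell}k^{2\ell}\,\|p\|_{\DD^d}.
$$
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of $n\times n$ matrices $\zeta=[\zeta_{ab}]$ with all entries in $\TT$, equipped with the product $d\zeta$ of normalized Lebesgue measures. Every $\zeta\in\Omega$ has Hilbert--Schmidt norm $n$, so
$$
D(\zeta):=I+\frac1{2n}(\zeta+\zeta^*)\geq0.
$$
Define $x:\Omega\to\CC^d$ by
$$
x_\mu(\zeta):=2n\sum_{a,b}(T_\mu)_{ab}\,\overline{\zeta_{ab}}.
$$
The orthogonality of the characters of the torus $\Omega$ gives
\begin{equation}\label{moments}
\int D\,d\zeta=I,\qquad\int x_\mu D\,d\zeta=T_\mu,\qquad\int x_{\mu_1}\cdots x_{\mu_h}D\,d\zeta=0\quad\text{for }h\geq2.
\end{equation}
Set $s:=16n^6k^2$ and
$$
Z:=\int_{\Omega^s}p(y)\,D(\zeta_1)\otimes\cdots\otimes D(\zeta_s)\,d\zeta_1\cdots d\zeta_s,
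\qquad\text{where } y:=\frac1s\sum_{j=1}^sx(\zeta_j).
$$

We first identify $Z$. Write $p(z)=\sum c_{\mu_1\ldots\mu_k}z_{\mu_1}\cdots z_{\mu_k}$, and let $T_\mu^{(j)}$ denote $T_\mu$ acting on the $j$-th factor of $(\CC^n)^{\otimes s}$. When $p(y)$ is expanded, the terms in which some $\zeta_j$ occurs more than once integrate to zero, by \eqref{moments}. Thus
$$
Z=\frac1{s^k}\sum_{j_1,\ldots,j_k\text{ distinct}}\ \sum_{\mu_1,\ldots,\mu_k}c_{\mu_1\ldots\mu_k}T_{\mu_1}^{(j_1)}\cdots T_{\mu_k}^{(j_k)}.
$$
Consequently, $Z\in\cE^{\otimes s}$, where $\cE:=\operatorname{span}\{I,T_1,\ldots,T_d\}$, and
\begin{equation}\label{mZ}
m(Z)=\gamma\,p(\bT),\qquad\gamma:=\prod_{h=0}^{k-1}\Big(1-\frac hs\Big)\geq1-\frac{k^2}{2s}\geq\frac12.
\end{equation}

Next, we prove that
\begin{equation}\label{Zbound}
\|Z\|\leq8\|p\|_{\DD^d}.
\end{equation}
Fix a unit vector $\psi\in(\CC^n)^{\otimes s}$. The function $\langle(D(\zeta_1)\otimes\cdots\otimes D(\zeta_s))\psi,\psi\rangle$ is a probability density on $\Omega^s$. Let $\EE$ be the corresponding expectation, and let $\EE_{j-1}$ be the conditional expectation given $\zeta_1,\ldots,\zeta_{j-1}$. By homogeneity,
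\begin{equation}\label{expect}
|\langle Z\psi,\psi\rangle|=|\EE\,p(y)|\leq\|p\|_{\DD^d}\,\EE\|y\|_\infty^k.
\end{equation}

Given $\zeta_1,\ldots,\zeta_{j-1}$, the formula
$$
X\mapsto\big\langle\big(D(\zeta_1)\otimes\cdots\otimes D(\zeta_{j-1})\otimes X\otimes I\otimes\cdots\otimes I\big)\psi,\psi\big\rangle
$$
defines a positive functional on $M_n$, which is almost surely nonzero. Let $\omega_j$ be the state obtained by normalizing it. The conditional density of $\zeta_j$ is $\zeta\mapsto\omega_j(D(\zeta))$. Hence \eqref{moments} gives
$$
|\EE_{j-1}x_\mu(\zeta_j)|=|\omega_j(T_\mu)|\leq1.
$$

Let $Y_1,\ldots,Y_{2n^2}$ be the real and imaginary parts of the entries of the matrix $\frac1s\sum_j(\zeta_j-\EE_{j-1}\zeta_j)$. Since $|(T_\mu)_{ab}|\leq1$, we have
$$
\|y\|_\infty\leq1+2n\sum_{q=1}^{2n^2}|Y_q|.
$$
Hoeffding's lemma \cite{Hoe} states that a random variable $V$ with values in $[-1,1]$ satisfies $\EE e^{\theta(V-\EE V)}\leq e^{\theta^2/2}$ for all real $\theta$. Applying it conditionally $s$ times, we get $\EE e^{\theta Y_q}\leq e^{\theta^2/(2s)}$, and so $\EE e^{\theta|Y_q|}\leq2e^{\theta^2/(2s)}$. By the convexity of the exponential,
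$$
\EE\|y\|_\infty^k\leq\EE\exp\Big(2nk\sum_q|Y_q|\Big)
\leq\frac1{2n^2}\sum_q\EE e^{4n^3k|Y_q|}\leq2e^{8n^6k^2/s}=2e^{1/2}<4.
$$
By \eqref{expect}, the numerical radius of $Z$ is at most $4\|p\|_{\DD^d}$. The norm is at most twice the numerical radius, which proves \eqref{Zbound}.

The elements of $\cE$ commute, so Theorem \ref{product} applies with $\cE_1=\cdots=\cE_s=\cE$. Together with \eqref{mZ} and \eqref{Zbound}, it gives
$$
\|p(\bT)\|\leq16\,n^{\lceil\log_2s\rceil}\|p\|_{\DD^d}.
$$
Since $\lceil\log_2s\rceil\leq5+6\ell+2\log_2k$ and $n^{2\log_2k}=k^{2\ell}$, the lemma follows.
\end{proof}

In what follows, $\mathcal O$ denotes the algebra of functions holomorphic in a neighbourhood of $\overline{\DD}^d$.

\begin{lemma}\label{strict}
Let $0<\delta<1$, and let $\bQ$ be a $d$-tuple of commuting matrices of size at most $n$ with $\|Q_\mu\|\leq1-\delta$ for all $\mu$. Then
$$
\|g(\bQ)\|\leq\frac{33}{\delta}\,n^{5+6\ell}\Big(\frac{2\ell}\delta\Big)^{2\ell}\|g\|_{\DD^d},\qquad g\in\mathcal O.
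$$
\end{lemma}

\begin{proof}
By adding a zero direct summand, we may assume that the size is $n$. Let $g=\sum_{k\geq0}g_k$ be the homogeneous expansion of $g$. Cauchy's estimate gives $\|g_k\|_{\DD^d}\leq\|g\|_{\DD^d}$. Applying Lemma \ref{homogeneous} to $(1-\delta)^{-1}\bQ$, we obtain
$$
\|g(\bQ)\|\leq\Big(1+16\,n^{5+6\ell}\sum_{k\geq1}k^{2\ell}e^{-\delta k}\Big)\|g\|_{\DD^d}.
$$
It remains to note that
$$
k^{2\ell}e^{-\delta k/2}\leq\Big(\frac{4\ell}{e\delta}\Big)^{2\ell}\leq\Big(\frac{2\ell}\delta\Big)^{2\ell}
\qquad\text{and}\qquad\sum_{k\geq1}e^{-\delta k/2}\leq\frac2\delta. \qedhere
$$
\end{proof}

The next lemma moves an arbitrary tuple away from the boundary, at a cost which does not involve $d$.

\begin{lemma}\label{localize}
Let $\bT$ be a $d$-tuple of commuting $n\times n$ matrices with $\|T_\mu\|<1$ for all $\mu$, and let $f\in\mathcal O$. Then there are a commuting $d$-tuple $\bQ$ of matrices of size at most $n$ and a function $g\in\mathcal O$ such that
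$$
\max_\mu\|Q_\mu\|\leq1-\frac1{16n^3},\qquad\|g\|_{\DD^d}=\|f\|_{\DD^d},\qquad\|f(\bT)\|\leq6\sqrt n\,\|g(\bQ)\|.
$$
\end{lemma}

\begin{proof}
Set $\epsilon:=1/(8n^2)$. Choose an orthonormal basis $e_1,\ldots,e_n$ in which all the $T_\mu$ are upper triangular. Since the operator norm is at most the Hilbert--Schmidt norm, there is an index $j$ with
\begin{equation}\label{column}
\|f(\bT)\|\leq\sqrt n\,\|f(\bT)e_j\|.
\end{equation}
The subspace $\cH_j:=\operatorname{span}\{e_1,\ldots,e_j\}$ is invariant under $\bT$. Let $\varphi$ be an automorphism of $\DD^d$, acting on each coordinate separately, which sends the point $(\langle T_\mu e_j,e_j\rangle)_{\mu}$ to $0$. Put
$$
\bR:=\varphi(\bT)|_{\cH_j},\qquad g:=f\circ\varphi^{-1}.
$$
Then $\bR$ is a commuting tuple of upper triangular strict contractions, and $g(\bR)=f(\bT)|_{\cH_j}$. Let $\nu_i\in\DD^d$ be the point formed by the $i$-th diagonal entries of $\bR$. Note that $\nu_j=0$.

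We first discard the eigenvalues which are close to the boundary. Let $F$ be the set of indices $i\leq j$ with $\|\nu_i\|_\infty>1-\epsilon$. For each $i\in F$, choose $\mu(i)$ such that the $\mu(i)$-th coordinate $a_i$ of $\nu_i$ satisfies $|a_i|>1-\epsilon$. Define
$$
u(z):=\prod_{i\in F}\frac{|a_i|}{a_i}\cdot\frac{a_i-z_{\mu(i)}}{1-\overline{a_i}z_{\mu(i)}}.
$$
The operator $u(\bR)$ is a product of contractions. By triangularity,
$$
\langle u(\bR)e_j,e_j\rangle=u(0)=\prod_{i\in F}|a_i|\geq1-n\epsilon.
$$
Consequently,
\begin{equation}\label{close}
\|e_j-u(\bR)e_j\|^2\leq2-2u(0)\leq2n\epsilon=\frac1{4n}.
\end{equation}

The space $\cH_j$ is the direct sum of the joint generalized eigenspaces of $\bR$. Let $\cL$ be the sum of those belonging to joint eigenvalues $\nu$ with $\|\nu\|_\infty\leq1-\epsilon$. Consider one of the remaining eigenspaces, with eigenvalue $\nu$ and dimension $h$. Exactly $h$ indices $i\in F$ satisfy $\nu_i=\nu$, and the corresponding factors of $u(\bR)$ are nilpotent on this eigenspace. A product of $h$ commuting nilpotent operators on an $h$-dimensional space is zero. Hence $u(\bR)\cH_j\subset\cL$.

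Using \eqref{close}, we deduce that
$$
\|f(\bT)e_j\|\leq\|g(\bR)u(\bR)e_j\|+\|g(\bR)(e_j-u(\bR)e_j)\|
\leq\|g(\bR|_\cL)\|+\frac{\|f(\bT)\|}{2\sqrt n}.
$$
Combined with \eqref{column}, this gives
\begin{equation}\label{reduced}
\|f(\bT)\|\leq2\sqrt n\,\|g(\bR|_\cL)\|.
\end{equation}

It remains to pass from small spectral radii to small norms. Choose an orthonormal basis of $\cL$ in which each $R_\mu|_\cL$ is an upper triangular matrix $[r^\mu_{ab}]$. For $t\in\CC$, let $Q_\mu(t)$ be the upper triangular matrix with entries $t^{b-a}r^\mu_{ab}$, $a\leq b$. For $t\neq0$, we have
$$
Q_\mu(t)=\Delta_t^{-1}(R_\mu|_\cL)\Delta_t,\qquad\Delta_t:=\operatorname{diag}(t,t^2,\ldots,t^{\dim\cL}).
$$
Thus $\|Q_\mu(t)\|\leq1$ for $|t|=1$, and hence for $|t|\leq1$ by the maximum principle. Moreover, $Q_\mu(0)$ is diagonal and $\|Q_\mu(0)\|\leq1-\epsilon$.

For unit vectors $\xi,\eta\in\cL$, the function $t\mapsto1-\operatorname{Re}\langle Q_\mu(t)\xi,\eta\rangle$ is therefore harmonic and nonnegative on $\DD$, and its value at $0$ is at least $\epsilon$. Harnack's inequality at the point $\tau:=1-1/n$ gives
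$$
1-\|Q_\mu(\tau)\|\geq\frac{1-\tau}{1+\tau}\,\epsilon\geq\frac\epsilon{2n}=\frac1{16n^3}.
$$
Set $\bQ:=(Q_1(\tau),\ldots,Q_d(\tau))$. Since $\|\Delta_\tau\|\|\Delta_\tau^{-1}\|\leq\tau^{-(n-1)}\leq e<3$, we have $\|g(\bR|_\cL)\|\leq3\|g(\bQ)\|$. In view of \eqref{reduced}, this proves the lemma.
\end{proof}

\begin{theorem}\label{uniform}
For every $d$, all commuting contractive $n\times n$ matrices $T_1,\ldots,T_d$ satisfy
$$
\|p(T_1,\ldots,T_d)\|\leq n^{45\log_2n}\,\|p\|_{\DD^d},\qquad p\in\CC[z_1,\ldots,z_d].
$$
On the other hand,
$$
\sup_{d\in\NN}K(d,n)\geq n^{(\frac14-o(1))\log_2\log_2n}\qquad\text{as }n\to\infty.
$$
\end{theorem}

\begin{proof}
Replacing $\bT$ by $r\bT$ and letting $r\uparrow1$, we may assume that $\|T_\mu\|<1$ for all $\mu$. Apply Lemma \ref{localize}, and then Lemma \ref{strict} with $\delta=1/(16n^3)$. This gives
$$
\|p(\bT)\|\leq6\sqrt n\cdot33\cdot16n^3\cdot n^{5+6\ell}\,(32\ell n^3)^{2\ell}\,\|p\|_{\DD^d}.
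$$
We have $6\cdot33\cdot16<2^{12}\leq n^{12}$, $32^{2\ell}=n^{10}$ and $\ell\leq n$. Hence the constant is at most $n^{31+14\ell}$, which is at most $n^{45\ell}$ because $\ell\geq1$.

For the lower bound, apply Proposition \ref{det} with $m=1$ and $k=\lfloor\ell/2\rfloor$. Since $4^k\leq n$, we obtain
$$
\log_2K(k^2,n)\geq k\Big(\frac12\log_2k-\log_2e\Big)=\Big(\frac14-o(1)\Big)\ell\log_2\ell. \qedhere
$$
\end{proof}

The proofs of Corollary \ref{similar} and of the interpolation result which follows it use only an upper bound for $K(d,n)$. Both therefore have versions independent of $d$, with the constants $n^{1+45\log_2n}$ and $n^{45\log_2n}$, respectively.

Two questions remain open. The first is whether $\kappa(d)/\log_2d$ has a limit; by Theorem \ref{exponent}, its limit points lie in $[\frac18,1]$. The second is the exact order of $\log\sup_dK(d,n)$. By Theorem \ref{upper}, an example which improves the order of the lower bound in Theorem \ref{uniform} must use more variables than any fixed power of $\log n$.

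\end{document}
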